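\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{theoremintr}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\def\Z{\mathbb{Z}}
\def\Q{\mathbb{Q}}
\def\eps{\varepsilon}
\def\cM{\mathcal{M}}

\begin{document}

\title{On the exact order of the eigenvalue multiplicities of discrete tori}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Xie, Zhao and Zhao proved that the nonzero eigenvalues of a $2$-dimensional discrete torus have multiplicity at most $24$, and that a multiplicity on $(\Z/N\Z)^d$ is either bounded in terms of $d$ or at least of order $N$. We show that every multiplicity has order $N^\rho$ for an explicit integer $\rho$, and we find the leading term. This comes from a dimension-free result: we count the frequencies of each eigenvalue $\mu$ modulo symmetry, up to factors that depend only on $2d-|\mu|$. We also prove that the optimal analogue of $24$ in all large dimensions is $(\alpha d+\beta)2^dd!$, for rational constants $\alpha\ge3$ and $\beta$. The main tool is a theory of vanishing sums of roots of unity in which the length is replaced by an energy.
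\end{abstract}

\section{Introduction}

For $N\ge3$, the discrete torus $T^d_N$ is the Cayley graph of $(\Z/N\Z)^d$ with generators $\pm e_1,\dots,\pm e_d$. Its adjacency spectrum $\sigma(T^d_N)$ consists of the numbers
\begin{equation}\label{eq:mu}
\mu=2\cos\frac{2\pi k_1}{N}+\dots+2\cos\frac{2\pi k_d}{N},\qquad k_j\in\Z/N\Z,
\end{equation}
and $2d-\mu$ is the corresponding Laplacian eigenvalue. The multiplicity $m_{T^d_N}(\mu)$ is the number of solutions of \eqref{eq:mu}. Let $r_{T^d_N}(\mu)$ be the number of solutions up to permutations and sign changes, so that
\[
r_{T^d_N}(\mu)\le m_{T^d_N}(\mu)\le 2^dd!\;r_{T^d_N}(\mu).
\]
By convention $T^0_N$ has the single simple eigenvalue $0$, and there are no eigenvalues in negative dimension. We write $p_1<p_2<\cdots$ for the prime divisors of $N$.

Xie, Zhao and Zhao \cite{XZZ} proved the optimal bound $m_{T^2_N}(\mu)\le24$ for $\mu\ne0$. Their main theorem in higher dimensions \cite[Theorem 5]{XZZ} exhibits a gap: a multiplicity is either $O_d(1)$ or $\gg_dN$, and the second case occurs only if $\mu$ is an eigenvalue of a torus of lower dimension. They also give the global bound $O_d(N^{d/p_1})$, and show that the multiplicity is $O_d(1)$ when $|\mu|>2d-4$. More recently, Xue \cite{Xue} refined the two-dimensional result and proved a rigidity theorem, which gives $r_{T^d_N}(\mu)=1$ when $N$ is odd, $d\le p_1$ and $\mu\neq0$.

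These results leave open the size of a given large multiplicity, and the dependence of the bounds on $d$. Our main theorem deals with both questions. If $N$ is not a prime power, let
\[
\kappa=p_1p_2-p_1-p_2
\]
be the Frobenius number of $p_1$ and $p_2$. We call a pair $(a,b)$ of nonnegative integers \emph{allowed} for $\mu\in\sigma(T^d_N)$ if
\[
\mu\in\sigma\big(T_N^{\,d-q_1-\dots-q_a-b\kappa}\big)\quad\text{for some primes }q_1,\dots,q_a\text{ dividing }N.
\]
The $q_i$ need not be distinct. If $N$ is a prime power, we require $b=0$.

\begin{theoremintr}[Propositions \ref{upper} and \ref{lower}, Dimension-free order]\label{main}
There is an absolute constant $C$ with the following property. Let $d\ge1$, $N\ge3$ and $\mu\in\sigma(T^d_N)$. Let $t$ be the number of distinct cosines in any one expression \eqref{eq:mu} of $\mu$, and put
\[
\Lambda=2d-|\mu|+2,\qquad \cM=\max\{N^at^b:(a,b)\text{ is allowed}\}.
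\]
Then
\[
e^{-C\Lambda\log\Lambda}\,\cM\ \le\ r_{T^d_N}(\mu)\ \le\ e^{C\Lambda\log^5\Lambda}\,\cM .
\]
\end{theoremintr}

For a bounded Laplacian eigenvalue, the two factors are independent of both $N$ and $d$. The lower factor is optimal apart from $C$, and the upper one is optimal apart from $C$ and the power of the logarithm (Remark \ref{sharp}). As an illustration, suppose that $6\mid N$ and that $d-j$ is the least dimension in which $\mu$ occurs. Then $\kappa=1$ and $\cM=\max_{2a+b=j}N^at^b$.

When $d$ is fixed, the gap of \cite{XZZ} turns out to be the first of a series of gaps.

\begin{theoremintr}[Proposition \ref{leading}, Exact exponent and leading term]\label{fixed}
Let $\mu\in\sigma(T^d_N)$, and let $\rho$ be the largest integer for which $(\rho,0)$ is allowed. Then $m_{T^d_N}(\mu)\asymp_dN^\rho$. If $\rho\ge1$, then
\[
m_{T^d_N}(\mu)=\frac{N^\rho}{\rho!}\sum_{q_1,\dots,q_\rho}\frac{2^{d-n-\rho}\,d!}{n!\,q_1\cdots q_\rho}\;m_{T^n_N}(\mu)+O_d(N^{\rho-1}),
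\]
where the sum is over ordered tuples of prime divisors of $N$ with $n=d-q_1-\dots-q_\rho\ge0$.
\end{theoremintr}

For example, $m_{T^3_N}(0)=20N+O(1)$ if $12\mid N$. Theorem \ref{fixed} also corrects the criterion for large multiplicity stated in \cite{XZZ}; see Remark \ref{correction}. For one fixed number $\mu$, polynomial behavior in $N$ on residue classes follows from the general theory of torsion points \cite{Laurent,SA}. Here the exponent and the coefficient are identified, and the estimates are uniform in $\mu$.

We turn to the analogue of the bound $24$. For $d\ge2$, let $C_d$ be the largest multiplicity, over all $N$, of an eigenvalue of $T^d_N$ with $|\mu|>2d-4$. Thus $C_2=24$. The range is maximal, since $2d-4$ has multiplicity at least $2N-2$ for even $N$. Define $C'_d$ in the same way for the range $|\mu|>2d-2$. The sharp constants are left open in \cite{XZZ}. The bound for $C_d$ obtained there involves Evertse's theorem \cite{Evertse}, and is of size at least $\exp(cd^2\log d)$.

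\begin{theoremintr}[Proposition \ref{optimal}, The optimal uniform bound]\label{edge}
We have $C_d\asymp d\,2^dd!$ for $d\geq2$, with absolute constants. More precisely, there are rational numbers $\alpha\ge3$ and $\beta$ such that, for all sufficiently large $d$,
\[
C_d=(\alpha d+\beta)\,2^dd!\qquad\text{and}\qquad C'_d=\alpha\,2^dd!.
\]
\end{theoremintr}

The proof expresses $\alpha$ and $\beta$ through tori of bounded dimension. We have not determined their values. Nor do we know whether the logarithm in the upper bound of Theorem \ref{main} can be removed.

As in \cite{XZZ}, the proofs rest on vanishing sums of roots of unity. The theorems of Mann \cite{Mann}, Conway--Jones \cite{CJ} and Evertse \cite{Evertse} control such a sum through its number of terms, which in our problem grows with $d$. The new ingredient is that the sum is controlled by its energy, to which a root $\zeta$ contributes only $1-\operatorname{Re}\zeta$. We combine this with the work of Lam and Leung \cite{LL}.

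Section 2 bounds the order, the length and the number of minimal vanishing sums of given energy. Theorems \ref{main} and \ref{fixed} are proved in Section 3, and Theorem \ref{edge} in Section 4. Implied constants are absolute unless a subscript indicates otherwise.

\section{Vanishing sums of bounded energy}

Let $U$ be the group of all roots of unity, and $U_n$ the subgroup of order $n$. Put $e(u)=e^{2\pi iu}$, and write $\zeta=e(\theta(\zeta))$ with $-\frac12<\theta(\zeta)\le\frac12$. Arcs are measured so that the circle has length $1$. For $f=\sum f(\zeta)[\zeta]\in\Z[U]$ set
\[
v(f)=\sum f(\zeta)\zeta,\qquad \eps(f)=\sum f(\zeta),\qquad \|f\|=\sum|f(\zeta)|,\qquad \bar f=\sum f(\zeta)[\bar\zeta].
\]
The elements $[\xi]f$ with $\xi\in U$ are the \emph{rotations} of $f$, and $f|_S$ is the restriction of $f$ to a set $S$. For a prime $q$, let $R_q=\sum_{\zeta\in U_q}[\zeta]$.

\begin{definition}
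The \emph{energy} of $f$ is $E(f)=\sum|f(\zeta)|(1-\operatorname{Re}\zeta)$. We call $f$ a \emph{relation} if $v(f)=0$. We write $g\preceq f$ if $g(\zeta)$ lies between $0$ and $f(\zeta)$ for every $\zeta$. A relation $f\ne0$ is \emph{minimal} if $0$ and $f$ are the only relations $g\preceq f$.
\end{definition}

Every relation is a sum of minimal relations without cancellation of coefficients, and $E$ and $\|\cdot\|$ are additive in such a sum. We shall often use
\begin{equation}\label{eq:cos}
1-\operatorname{Re}\zeta\ge8\,\theta(\zeta)^2 .
\end{equation}
Besides the estimates of Chebyshev and Mertens, we need three known results.

\begin{theorem}\label{known}
\begin{itemize}
\item[(i)] {\rm(Mann \cite{Mann})} If the restriction of a relation to a nonempty proper subset of its support is never a relation, then the quotient of any two points of the support has squarefree order.
\item[(ii)] {\rm(Lam--Leung \cite[Theorem 4.8]{LL})} Let $f\in\Z[U_N]$ be a minimal relation with nonnegative coefficients. Either $f$ is a rotation of $R_q$ for a prime $q\mid N$, or $N$ has at least three prime divisors and $\eps(f)\ge\kappa+p_3$.
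\item[(iii)] {\rm(Iwaniec \cite{Iwaniec})} For $P\ge2$, the gaps between consecutive integers coprime to $\prod_{p\le P}p$ are $O(P^2)$.
\end{itemize}
\end{theorem}

Recall that every integer greater than $\kappa$ is a sum of copies of $p_1$ and $p_2$. The next lemma is essentially due to Lam and Leung; compare \cite[Theorems 4.1 and 5.2]{LL}.

\begin{lemma}\label{mass}
Let $f\neq0$ be a relation supported on a coset of $U_N$.
\begin{itemize}
\item[(i)] If $f$ is minimal and has no negative coefficient, then either $f$ is a rotation of $R_q$ for a prime $q\mid N$, or $\eps(f)$ is a sum of two or more prime divisors of $N$.
\item[(ii)] If $f$ has exactly one negative coefficient $-k$, then $N$ is not a prime power and $\eps(f)\ge k\kappa$. Hence $\eps(f)$ is either $\kappa$ or a nonempty sum of prime divisors of $N$.
\end{itemize}
\end{lemma}

\begin{proof}
Part (i) follows from Theorem \ref{known}(ii), as $\kappa+p_3$ exceeds both $\kappa$ and $p_2$. In (ii), a rotation gives $k=\sum f(\zeta)\zeta$, summed over $\zeta\in U_N\setminus\{1\}$. The mean of the conjugates of a root of order $n$ is $(-1)^j/\varphi(n)$ if $n$ is a product of $j$ distinct primes, and is $0$ otherwise. For $1<n\mid N$ it can be positive only if $j\ge2$, and then it is at most $1/(\kappa+1)$. Averaging over conjugates shows that $N$ is not a prime power and that $k\le(\eps(f)+k)/(\kappa+1)$.
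\end{proof}

\begin{lemma}\label{arc}
A relation supported on a coset of $U_M$ and on an arc of length less than $\varphi(M)/M$ is zero.
\end{lemma}

\begin{proof}
Its support lies in a set $\{\xi e(j/M):0\le j<\varphi(M)\}$, which is linearly independent over $\Q$.
\end{proof}

Our first result is a version of Mann's theorem with no reference to the number of terms.

\begin{proposition}\label{order}
There is an absolute constant $C_1$ with the following property. For $x\ge2$ put $P(x)=C_1x\log^3x$ and $Q(x)=\prod_{p\le P(x)}p$. Then every minimal relation $f$ with $E(f)\le x$ is supported on a coset of $U_{Q(x)}$.
\end{proposition}

\begin{proof}
Let $n$ be the least integer such that $f$ is supported on a coset $\xi U_n$. Then $n>1$, and $n$ is squarefree by Theorem \ref{known}(i). Write $n=pM$, where $p$ is the largest prime divisor of $n$, and
\[
f=\sum_{j=0}^{p-1}[e(j/p)]f_j,\qquad f_j\text{ supported on }\xi U_M .
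\]
The $p$-th cyclotomic polynomial is irreducible over $\Q(U_M)$, so the values $v(f_j)$ are all equal. If they were zero, minimality would leave only one nonzero $f_j$, against the choice of $n$. Hence every $f_j$ is nonzero.

Put $\eta=\varphi(M)/M\gg1/\log p$. Call $j$ \emph{good} if $[e(j/p)]f_j$ is supported on the arc $|\theta|<\eta/8$. By \eqref{eq:cos}, the number $s$ of other indices is at most $8x/\eta^2$.

Suppose that $s+1\le p\eta/2$. Successive good indices $j<j'$ satisfy $j'-j\le s+1$. So the relation $f_j-f_{j'}$ is supported on an arc of length at most $\eta/4+\eta/2$, and it is zero by Lemma \ref{arc}. Thus all good $f_j$ coincide. If $\zeta$ is in their support, then $|\theta(\zeta e(j/p))|<\eta/8$ for every good $j$, so there are at most $p\eta/4+1$ good indices. This gives $p\le s+1+p\eta/4\le3p/4$, a contradiction.

Therefore $p<2(s+1)/\eta\ll x\log^3p$, and so $p\ll x\log^3x$.
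\end{proof}

We take $C_1$ so large that $30\mid Q(x)$ for all $x\geq2$. Note that $\log Q(x)\ll x\log^3x$. Decomposing a relation into minimal ones, we obtain
\begin{equation}\label{eq:coset}
v(f)=0,\quad E(f)\le x\quad\Longrightarrow\quad v(f|_c)=0\ \text{ for every coset $c$ of }U_{Q(x)} .
\end{equation}

\begin{proposition}\label{length}
Every nonzero relation has energy $\gg1$. Every relation $f$ with $E(f)\le x$, where $x\ge2$, satisfies $\|f\|\le x^{O(1)}$.
\end{proposition}

\begin{proof}
A minimal relation of energy at most $2$ involves two distinct points of a coset of $U_{Q(2)}$. One of them has $|\theta|\ge1/(2Q(2))$, and the first assertion follows.

A relation of energy at most $x$ is therefore a sum of $O(x)$ minimal ones, so we may assume that $f$ is minimal. For real $u$, let $F(u)=\sum f(\zeta)e(u\theta(\zeta))$. By Proposition \ref{order} and Galois conjugation, $F(k)=\sum f(\zeta)\zeta^k=0$ for every integer $k$ coprime to $Q(x)$. The gaps between these zeros are $O(P(x)^2)$ by Theorem \ref{known}(iii). Also $|F''|\ll x$ by \eqref{eq:cos}. Hence $|F|\ll xP(x)^4$ on the real line, and
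\[
\|f\|\le\sum f(\zeta)^2=\lim_{T\to\infty}\frac1T\int_0^T|F(u)|^2\,du\ll x^2P(x)^8 .\qedhere
\]
\end{proof}

\begin{proposition}\label{number}
For $x\ge2$, the minimal relations of energy at most $x$ fall into at most $\exp(O(x\log^5x))$ classes under rotation.
\end{proposition}

\begin{proof}
Put $P=P(x)$, $Q=Q(x)$, $L=\log x$ and $\eta=\varphi(Q)/Q\gg1/L$. Let $f$ be minimal with $E(f)\le x$, and let $S$ be its support. Then $\log|S|\ll L$ by Proposition \ref{length}. Call a point of $S$ \emph{light} if $|\theta|<\eta/4$, and \emph{heavy} otherwise.

Define the distance between $\zeta,\zeta'\in U$ as the logarithm of the order of $\zeta/\zeta'$. This is a metric, and a ball of radius $R$ has at most $e^{2R}$ points. A set is \emph{$R$-connected} if joining its points at distance at most $R$ gives a connected graph.

\emph{Step 1: $S$ is $O(L^2)$-connected.} In this step we may rotate so that $S\subset U_Q=\prod_{p\le P}U_p$. Choose $u_p\in U_p$ uniformly and independently, and let $D(\zeta)$ be the set of primes $p$ for which the $p$-component of $\zeta$ is $u_p$. The expectation of $\sum_{\zeta\in S}2^{|D(\zeta)|}$ is $|S|\prod_{p\le P}(1+1/p)\le|S|(P+1)$. So we can fix the $u_p$ with $|D(\zeta)|\ll L$ for all $\zeta\in S$.

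The roots $\omega\in U_Q$ with $D(\omega)=\emptyset$ form a basis of $\Q(U_Q)$. To expand $\zeta$ in this basis, replace $u_p$ by minus the sum of the other elements of $U_p$, for each $p\in D(\zeta)$. Join $\zeta,\zeta'\in S$ if their expansions share a basis element. Their components then agree outside $D(\zeta)\cup D(\zeta')$, so their distance is $O(L\log P)=O(L^2)$. The restriction of $f$ to a connected component of this graph is a relation. By minimality, the graph is connected.

\emph{Step 2: every light point is within distance $O(L^3)$ of a heavy point.} Let $h$ be the least integer with $2^h>|S|$, and put $\delta=\eta/(8h)$. Let $M$ be the product of the primes $p\mid Q$ with $p\le2/\delta$, and let $\Pi$ be the set of the other prime divisors of $Q$. Then $h\ll L$ and $\log M\ll L^2$.

Let $\xi$ be light. For $p\in\Pi$, choose integers $a_p\in(\delta p,2\delta p]$ uniformly and independently; there are at least two choices for each. For $D\subset\Pi$ put $\omega_D=e(\sum_{p\in D}a_p/p)$. A given $\zeta\in S$ can lie in $\xi\omega_DU_M$ only if $D$ is the set of primes of $\Pi$ dividing the order of $\zeta/\xi$, and then it does so with probability at most $2^{-|D|}$. Since $|S|<2^h$, we can fix the $a_p$ so that $S$ meets $\xi\omega_DU_M$ only when $|D|<h$. Consider
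\[
g=\sum_{D\subset\Pi}(-1)^{|D|}\,[\omega_D^{-1}]\,\big(f|_{\xi\omega_DU_M}\big),
\]
which is supported on $\xi U_M$. For $p\in\Pi$ there is a $\Q$-linear form $\psi_p$ on $\Q(U_p)$ that sends $1$ to $1$, sends $e(a_p/p)$ to $-1$, and vanishes on the rest of $U_p$, because these values add up to zero. Apply $\mathrm{id}\otimes\bigotimes\psi_p$ to the equation $\xi^{-1}v(f)=0$ in $\Q(U_Q)=\Q(U_M)\otimes\bigotimes_{p\in\Pi}\Q(U_p)$. The result is $\xi^{-1}v(g)=0$, so $g$ is a relation.

The points of $S$ used to form $g$ are within distance $\log M+h\log P\ll L^2$ of $\xi$. Suppose that all of them are light. Since $2h\delta=\eta/4$, the relation $g$ is supported on the arc $-\eta/2<\theta<\eta/4$. As $\eta\le\varphi(M)/M$, Lemma \ref{arc} gives $g=0$. In particular
\[
0=g(\xi)=\sum_D(-1)^{|D|}f(\xi\omega_D),
\]
so $\xi'=\xi\omega_D\in S$ for some $D\ne\emptyset$. This point is light, and $\theta(\xi')>\theta(\xi)+\delta$.

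Thus within distance $O(L^2)$ of $\xi$ there is either a heavy point or a light point whose angle is larger by more than $\delta$. We repeat the argument from the new point. The light arc has length $4h\delta$, so the second case occurs at most $4h$ times. This proves the claim.

\emph{Step 3: counting.} By Steps 1 and 2, the heavy points form a nonempty $R$-connected set with $R\ll L^3$. List them, repeating each $\zeta$ exactly $|f(\zeta)|$ times, so that every entry after the first is within distance $R$ of an earlier one. By \eqref{eq:cos}, the list has at most $s=2x/\eta^2\ll xL^2$ entries. Rotate $f$ so that the first entry is $1$. The rotated list, together with the signs of the coefficients, can be chosen in at most $s(2se^{2R})^s=\exp(O(xL^5))$ ways.

The rotated light points lie among $\varphi(Q)$ consecutive elements of $U_Q$. There are $Q=\exp(O(xL^3))$ such sets. Each is linearly independent over $\Q$, so the equation $v(f)=0$ determines the remaining coefficients.
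\end{proof}

\section{The order of the multiplicity of an arbitrary eigenvalue}

\begin{definition}
A \emph{representation} of $\mu$ in dimension $n$ is an element $A=\sum_{j=1}^n([\zeta_j]+[\bar\zeta_j])$ of $\Z[U]$ with $v(A)=\mu$. Suppose that $z$ of the $\zeta_j$ equal $\pm1$, and that the distinct values of $\operatorname{Re}\zeta_j$ occur $k_1,\dots,k_t$ times. The \emph{weight} of $A$ is $w(A)=1/(2^zk_1!\cdots k_t!)$.
\end{definition}

Equivalently, a representation has value $\mu$ and nonnegative coefficients, satisfies $\bar A=A$, and has even coefficients at $\pm1$. Its dimension is $n=\eps(A)/2$, and it comes from exactly $2^nn!\,w(A)$ tuples $(\zeta_1,\dots,\zeta_n)$. The weight is multiplicative for sums with disjoint supports. The link with Section 2 is the identity
\begin{equation}\label{eq:energy}
E(A)=2n-\mu .
\end{equation}

The number $r_{T^n_N}(\mu)$ counts the representations of $\mu$ in dimension $n$ supported on $U_N$, and $m_{T^n_N}(\mu)/(2^nn!)$ is their total weight. If $\mu<0$, we replace every root by its negative. So in the proofs of this section we assume $\mu\ge0$, and all representations are supported on a fixed set $X\in\{U_N,-U_N\}$. We fix a representation $A$ in dimension $d$ with $t$ distinct cosines. Note that $1\le t\le\min\{N,d\}$, and that every representation of $\mu$ in dimension at most $d$ has energy at most $\Lambda$.

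\subsection{The upper bound}

We compare each representation with $A$. A comparison with a fixed solution is also used in \cite[Theorem 3.2]{SSZ}, and decompositions compatible with conjugation appear in \cite{PR}.

Let $B$ be a representation of $\mu$ in dimension $d$. Start with the relation $g=B-A$. As long as there is a minimal relation $f$ with $f+\bar f\preceq g$, replace $g$ by $g-f-\bar f$. Then split what remains into minimal relations. This gives a sum without cancellation
\begin{equation}\label{eq:dec}
B-A=\sum_i(f_i+\bar f_i)+\sum_jg_j ,
\end{equation}
and we fix one such sum for each $B$. The support of each $g_j$ meets its conjugate, since otherwise $g_j+\bar g_j$ could have been removed. We say that $f_i$ has \emph{type $0$}, \emph{$1$} or \emph{$2$} if it has no negative coefficient, exactly one, or at least two, respectively.

For any set $I$ of indices, the coefficients of $B-\sum_{i\in I}(f_i+\bar f_i)$ lie between those of $A$ and $B$. Therefore
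\begin{equation}\label{eq:delete}
B-\sum_{i\in I}(f_i+\bar f_i)\ \text{ is a representation of $\mu$ in dimension }\ d-\sum_{i\in I}\eps(f_i).
\end{equation}

\begin{lemma}\label{count}
The sum \eqref{eq:dec} has $O(\Lambda)$ terms. The number of $B$ for which exactly $a$ of the $f_i$ have type $0$ and exactly $b$ have type $1$ is at most $\exp(O(\Lambda\log^5\Lambda))N^at^b$.
\end{lemma}

\begin{proof}
The energies of the pieces $f_i,g_j$ add up to at most $2\Lambda$, and each is $\gg1$ by Proposition \ref{length}. So there are $O(\Lambda)$ pieces. To a piece of energy $E$ attach the integer $x=\lceil E\rceil+1\ge2$. These integers have sum $O(\Lambda)$. Their list, together with the kind of each piece (one of the three types, or a $g_j$), can be chosen in $e^{O(\Lambda)}$ ways. By Proposition \ref{number}, the rotation classes of the pieces can then be chosen in $\exp(O(\Lambda\log^5\Lambda))$ ways.

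A piece in a given class is determined by marking one of its $x^{O(1)}$ points and giving the position of that point. We choose the point as follows, with $Q=Q(x)$.
\begin{itemize}
\item For type $0$, mark any point. It has at most $|X|=N$ positions.
\item For type $1$, mark the point with negative coefficient. It lies in the support of $A$, so it has at most $2t$ positions.
\item For type $2$, the piece contains two points of the support of $A$, and they lie in one coset of $U_Q$. Mark one of them with $|\theta|\ge1/(2Q)$. By \eqref{eq:cos}, $A$ has at most $\Lambda Q^2$ such points.
\item For $g_j$, mark a point $\zeta$ such that $\bar\zeta$ is also in the support. Then $\zeta^2\in U_Q$, so there are at most $2Q$ positions.
\end{itemize}
Since $\log Q(x)\ll x\log^3x$, the product of all these numbers is at most $\exp(O(\Lambda\log^3\Lambda))N^at^b$.
\end{proof}

\begin{proposition}\label{upper}
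We have $r_{T^d_N}(\mu)\le\exp(O(\Lambda\log^5\Lambda))\,\cM$.
\end{proposition}

\begin{proof}
Suppose that $(a,b)$ occurs in Lemma \ref{count}. Apply \eqref{eq:delete} to all pieces of types $0$ and $1$. By Lemma \ref{mass}, $\eps(f_i)$ is a nonempty sum of prime divisors of $N$ for type $0$, and is such a sum or $\kappa$ for type $1$. So there is an allowed pair $(a',b')$ with $a'\ge a$ and $a'+b'\ge a+b$. As $1\le t\le N$, we get $N^at^b\le N^{a'}t^{b'}\le\cM$. Now sum over the $O(\Lambda^2)$ pairs $(a,b)$.
\end{proof}

\subsection{The lower bound}

If $b\geq1$ and $q$ is prime, then $q+b\kappa$ exceeds $\kappa$, so it is a sum of copies of $p_1$ and $p_2$. Since $(0,0)$ is allowed, it follows that
\begin{equation}\label{eq:absorb}
(a,b)\text{ is allowed}\quad\Longrightarrow\quad(a',0)\text{ is allowed for some }a'\ge a .
\end{equation}

\begin{proposition}\label{lower}
For every allowed pair $(a,b)$ we have $r_{T^d_N}(\mu)\ge\Lambda^{-O(\Lambda)}N^at^b$.
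\end{proposition}

\begin{proof}
Let $A_0$ represent $\mu$ in dimension $n=d-q_1-\dots-q_a-b\kappa$, with $t_0$ distinct cosines. Since $\mu\le2n$, we have $2(d-n)\le\Lambda$, and in particular $a+b\le\Lambda$. Proposition \ref{length}, applied to $A-A_0$, gives $t\le t_0+\Lambda^{O(1)}$.

Assume first that $t_0\ge b$. If $b=0$, put $M=1$. If $b\ge1$, put
\[
M=p_1p_2,\qquad H=(R_{p_1}-[1])(R_{p_2}-[1])-[1].
\]
Then $H=\bar H$ is a relation on $U_M$ with $\eps(H)=\kappa$, its only negative term is $-[1]$, and $M\le6\kappa\le3\Lambda$. Choose any $\xi_1,\dots,\xi_a\in X$. Choose a subset $\{\zeta_1,\dots,\zeta_b\}$ of the $t_0$ points of the support of $A_0$ in the closed upper half-plane. Then
\[
B=A_0+\sum_{i=1}^a([\xi_i]+[\bar\xi_i])R_{q_i}+\sum_{j=1}^b([\zeta_j]+[\bar\zeta_j])H
\]
has nonnegative coefficients, and so represents $\mu$ in dimension $d$.

Each term added to $A_0$ has a nonnegative coefficient sum on every coset of $U_M$, and a positive sum on the coset of its parameter $\xi_i$ or $\zeta_j$. Since $\eps(B-A_0)\le\Lambda$, the element $B-A_0$ has a positive sum on at most $\Lambda$ cosets. So $B$ determines a set of at most $3\Lambda^2$ points containing all the parameters, and
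\[
r_{T^d_N}(\mu)\ge N^a\binom{t_0}{b}(3\Lambda^2)^{-a-b}.
\]
This suffices, because for $b\ge1$ we have $\binom{t_0}{b}\ge(t_0/b)^b$ and $t\le\Lambda^{O(1)}t_0$.

If $t_0<b$, then $t^b\le\Lambda^{O(\Lambda)}$. We apply the case already proved to the pair $(a',0)$ in \eqref{eq:absorb}.
\end{proof}

This completes the proof of Theorem \ref{main}.

\begin{example}\label{three}
Let $z=e(1/30)$, a root of $\Phi_{30}(z)=z^8+z^7-z^5-z^4-z^3+z+1$. The equation $(z-1)\Phi_{30}(z)=0$ reads $z^9+z^3+z^2=z^7+z^6+1$. Dividing it by $z^3$ and by $z^5$, we find
\[
z^{-3}+z^{-2}+z^3+z^4\;=\;z^{-2}+z^{-1}+1+z^6\;=\;z^{-5}+z+z^2+z^3 .
\]
The common value is $\gamma\,e(1/60)$, where $\gamma=2\cos\frac{7\pi}{30}+2\cos\frac\pi6>\sqrt2+\sqrt3>3$. Multiply by a root of unity $\xi\notin U_{60}$ close to $e(-1/60)$, and add the conjugates. We obtain a number $\nu>6$ with three representations of weight $1$ in dimension $4$.
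\end{example}

\begin{remark}\label{sharp}
The upper factor in Theorem \ref{main} must grow at least exponentially in $\Lambda$. Indeed, add $k$ copies of Example \ref{three}, with roots $\xi_1,\dots,\xi_k$ for which the $2k$ cosets $\xi_i^{\pm1}U_{Q(4k)}$ are distinct. For suitable $N$ this gives $d=4k$, $\mu>6k$, $\Lambda<2k+2$ and $r_{T^d_N}(\mu)\ge3^k$. By \eqref{eq:coset}, any representation of $\mu$ in dimension at most $d$ has a value of modulus $\gamma>3$ on each of these cosets, so its dimension is exactly $4k$. Hence $\cM=1$.

For the lower factor, take $\mu=0$ and let $N=d$ be a large power of $2$. Then $\Lambda=2d+2$ and $\cM=d^{d/2}$, while $r_{T^d_N}(0)\le\binom{N+d}{d}\le4^d$.
\end{remark}

\subsection{The leading term in a fixed dimension}

The following is Theorem \ref{fixed}, written in terms of weights.

\begin{proposition}\label{leading}
We have $m_{T^d_N}(\mu)\asymp_dN^\rho$. If $\rho\ge1$, then, with the summation of Theorem \ref{fixed},
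\[
\frac{m_{T^d_N}(\mu)}{2^dd!}=\sum_{q_1,\dots,q_\rho}\frac{N^\rho}{\rho!\,(2q_1)\cdots(2q_\rho)}\cdot\frac{m_{T^n_N}(\mu)}{2^nn!}+O_d(N^{\rho-1}).
\]
\end{proposition}

\begin{proof}
By \eqref{eq:absorb} we have $N^\rho\le\cM\le d^dN^\rho$. Since $\Lambda\le2d+2$, the first assertion follows from Theorem \ref{main}.

By Lemma \ref{count}, only $O_d(N^{\rho-1})$ representations $B$ have fewer than $\rho$ pieces $f_i$ of type $0$. For any other $B$, apply \eqref{eq:delete} to all its pieces of type $0$. Lemma \ref{mass}(i) and the maximality of $\rho$ show that there are exactly $\rho$ of them, and that each is a rotation of some $R_q$. Thus
\begin{equation}\label{eq:generic}
B=A_0+\sum_{i=1}^\rho([\xi_i]+[\bar\xi_i])R_{q_i},
\end{equation}
where $q_i\mid N$, $\xi_i\in X$, and $A_0$ represents $\mu$ in dimension $n=d-\sum q_i$. Conversely, all such data give representations in dimension $d$.

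By maximality, the exponent of $\mu$ in each of these dimensions $n$ is $0$. So there are $O_d(1)$ possible $A_0$, and the union $Y$ of their supports has $O_d(1)$ points. Call the data in \eqref{eq:generic} \emph{generic} if the $2\rho$ cosets $\xi_i^{\pm1}U_{d!}$ are distinct and disjoint from $Y$. This excludes $O_d(N^{\rho-1})$ choices.

For generic data we have $w(B)=w(A_0)$ and $A_0=B|_Y$. Moreover, the elements $[\xi_i^{\pm1}]R_{q_i}$ are the nonzero restrictions of $B-A_0$ to the cosets of $U_{d!}$. Hence $B$ comes from exactly $\rho!\prod(2q_i)$ generic choices. Summing the weights gives the formula.
\end{proof}

\begin{remark}\label{correction}
Thus the exponent $\rho$ is positive exactly when $\mu\in\sigma(T_N^{d-q})$ for some prime $q\mid N$. The condition for multiplicity $\gg_d N$ stated in \cite[Theorem 5]{XZZ} is that $\mu\in\sigma(T_N^{d-r})$, where $2r=\sum b_lp_l$ with all $b_l\geq 0$ and some $b_l\ge2$. That condition is not always sufficient.

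Take $N=10p$ with $p$ a large prime, $d=4$, and $\mu=2=4\cos\frac\pi5+4\cos\frac{3\pi}5$. The condition holds with $r=3$. If $2=u+u'$ with $u,u'\in\sigma(T^1_N)$, then all conjugates of the algebraic integer $u-1$ lie in $[-1,1]$, so $u\in\{0,1,2\}$. This needs $4\mid N$ or $6\mid N$. Hence $2\notin\sigma(T^2_N)$ and $\rho=0$, and the multiplicity stays bounded as $p\to\infty$.
\end{remark}

\section{Multiplicities near the ends of the spectrum}

In this section representations may use arbitrary roots of unity. Let $w_n(\nu)$ be the total weight of all representations of $\nu$ in dimension $n$, and put $w_{-1}=0$. Negation preserves weights, and any finite set of representations is supported on some $U_N$. Hence
\begin{equation}\label{eq:Cd}
\frac{C_d}{2^dd!}=\sup_{\mu>2d-4}w_d(\mu),\qquad \frac{C'_d}{2^dd!}=\sup_{\mu>2d-2}w_d(\mu).
\end{equation}
To \emph{split} a root $\zeta$ in a representation is to replace one copy of $[\zeta]$ by $[\zeta e(1/6)]+[\zeta e(-1/6)]$, and to do the same with $\bar\zeta$. This keeps the value and raises the dimension by one.

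\begin{lemma}\label{core}
There is an absolute integer $K\ge5$ with the following property. Let $d\ge0$ and $\mu>2d-4$, with $w_d(\mu)>0$. Then there are an integer $0\le n\le d$ and a number $\nu$ with $2n-\nu\le2d-\mu$ such that
\[
w_d(\mu)\le u_n+(d-n)u_{n-1},
\]
where $u_j=\min\{w_j(\nu),K/(j+1)\}$ for $j\ge0$, and $u_{-1}=0$.
\end{lemma}

\begin{proof}
Put $Q=Q(8)$; all cosets in this proof are cosets of $U_Q$. By \eqref{eq:coset}, two representations of the same number, both of energy less than $4$, have the same value on each coset. Call a root \emph{far} if $|\theta|\ge1/(2Q)$. Each coset has at most one root that is not far. By \eqref{eq:cos}, a representation of energy less than $4$ has at most $2Q^2$ far points, counted with multiplicity.

By \eqref{eq:energy}, the representations of $\mu$ in dimension $d$ have energy less than $4$. Let $\mu_c$ be their common value on the coset $c$. Call $c$ \emph{plain} if $c\ne\bar c$ and $\mu_c=k\zeta$ for some $\zeta\in c$ and some integer $k\ge0$. Let $Y$ be the union of the other cosets; it is stable under conjugation. There are two cosets with $c=\bar c$. Any other coset in $Y$ contains two distinct points of a fixed representation, hence a far one. So $|Y|\le y$, where $y=(2Q^2+2)Q$.

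Let $B$ represent $\mu$ in dimension $d$, and let $c$ be plain with $\mu_c=k\zeta$. Write $\eps(B|_c)=k+j$. By the triangle inequality $j\ge0$, with equality only if $B|_c=k[\zeta]$. Moreover
\[
E(B|_{\bar c})=E(B|_c)=k+j-k\operatorname{Re}\zeta\ge j .
\]
As $E(B)<4$, at most one conjugate pair of plain cosets has $j>0$, and there $j=1$. In that case $f=B|_c-k[\zeta]$ is a relation with $\eps(f)=1$. It must have a negative coefficient, and this can only be at $\zeta$. By Lemma \ref{mass}(ii) that coefficient is $-1$. So $f$ expresses $\zeta$ as a sum of two roots of unity, which are necessarily $\zeta e(\pm1/6)$.

Let $k_i\zeta_i$ be the nonzero values on plain cosets, one from each conjugate pair. Put
\[
G=\sum k_i([\zeta_i]+[\bar\zeta_i]),\qquad n=d-\sum k_i,\qquad \nu=\mu-v(G).
\]
Then $0\le n\le d$ and $2n-\nu\le2d-\mu<4$. We have shown that outside $Y$, the representation $B$ is either $G$, or $G$ with one of the at most $d-n$ roots $\zeta_i$ split. Accordingly, $B|_Y$ represents $\nu$ in dimension $n$ or $n-1$. Also $w(B)\le w(B|_Y)$.

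It remains to bound the total weight of the representations of $\nu$ supported on $Y$ in a dimension $0\le j\le n$. They have energy less than $4$. Each is determined by its far points with their multiplicities, because the value on every coset is prescribed. So there are at most $(y+1)^{2Q^2}$ of them. If $j\geq1$, some cosine occurs at least $j/y$ times, so the weight is at most $y/j$. In all cases the weight is at most $2y/(j+1)$, and we may take $K=2y(y+1)^{2Q^2}$.
\end{proof}

In particular,
\begin{equation}\label{eq:linear}
w_d(\mu)\le K(d+1)\qquad\text{for }d\geq0,\ \mu>2d-4,
\end{equation}
and such a $\mu$ has finitely many representations in dimension $d$. For $n\geq0$ and $\nu>2n-4$, define the affine function
\[
\ell_{n,\nu}(x)=w_n(\nu)+(x-n)\,w_{n-1}(\nu).
\]

\begin{lemma}\label{pad}
Let $0\le n\le d$ and $\nu>2n-4$. There are numbers $\mu$ with $2d-\mu$ arbitrarily close to $2n-\nu$ and $w_d(\mu)\ge\ell_{n,\nu}(d)$.
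\end{lemma}

\begin{proof}
Take $\zeta_i=e(1/l_i)$ for distinct large primes $l_1,\dots,l_{d-n}$. The cosets $\zeta_i^{\pm1}U_6$ are distinct, and they miss the supports of the representations of $\nu$ in dimensions $n$ and $n-1$. Put $G=\sum([\zeta_i]+[\bar\zeta_i])$ and $\mu=\nu+v(G)$. We can add $G$ to any representation of $\nu$ in dimension $n$. We can also add $G$, with any one $\zeta_i$ split, to any representation in dimension $n-1$. The results are distinct representations of $\mu$ in dimension $d$, and the weights are unchanged. Finally, $v(G)\to2(d-n)$ as the primes grow.
\end{proof}

\begin{proposition}\label{optimal}
For $d\ge2$ we have $d\le C_d/(2^dd!)\le K(d+1)$. The number
\[
\alpha=\max\{w_j(\nu):0\le j<K,\ \nu>2j-2\}
\]
exists, is rational, and is at least $3$. We have $C'_d=\alpha\,2^dd!$ for $d\ge K$. There is $\beta\in\Q$ such that $C_d=(\alpha d+\beta)2^dd!$ for all sufficiently large $d$.
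\end{proposition}

\begin{proof}
Since $w_0(0)=w_1(0)=1$, we have $\ell_{1,0}(x)=x$. The first assertion now follows from \eqref{eq:Cd}, \eqref{eq:linear} and Lemma \ref{pad}.

Let $\mathcal L$ be the set of functions $\ell_{n,\nu}$ with $0\le n\le K$ and $\nu>2n-4$. Their coefficients are bounded by \eqref{eq:linear}, and are integer multiples of $1/(2^KK!)$. So $\mathcal L$ is finite. Its largest slope is $\alpha$, and $\alpha\ge3$ by Example \ref{three}.

Let $d\ge K$. We claim that
\begin{equation}\label{eq:max}
\frac{C_d}{2^dd!}=\max_{\ell\in\mathcal L}\ell(d).
\end{equation}
Lemma \ref{pad} shows that the left side is at least the right side. Conversely, let $\mu>2d-4$ with $w_d(\mu)>0$, and take $n,\nu$ from Lemma \ref{core}. If $n\le K$, then $w_d(\mu)\le\ell_{n,\nu}(d)$. If $n>K$, then $u_n,u_{n-1}\le1$, so $w_d(\mu)\le1+d-n\le\ell_{1,0}(d)$. This proves \eqref{eq:max}. For large $d$, the maximum is attained by the function of slope $\alpha$ in $\mathcal L$ with the largest constant term, and we call that term $\beta$.

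Finally, suppose that $\mu>2d-2$. Then $\nu>2n-2$ in Lemma \ref{core}, so $w_{n-1}(\nu)=0$ and $w_d(\mu)\le u_n$. Here $u_n\le\alpha$ if $n<K$, and $u_n\le1$ otherwise. Hence $C'_d\le\alpha\,2^dd!$. For the reverse inequality, apply Lemma \ref{pad} to a pair $(j,\nu)$ attaining $\alpha$.
\end{proof}

\end{document}
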